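\documentclass[12pt, a4paper, reqno, oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}
  \newtheorem{assump}[thm]{Assumption}
  \newtheorem{rmk}[thm]{Remark}

\newcommand\pl{\partial}
\newcommand\iip[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand\Gm{\Gamma}
\newcommand\Om{\Omega}
\newcommand\vph{\varphi}
\newcommand\w{\wedge}
\newcommand\BR{\mathbb{R}}
\newcommand\BM{\mathbb{M}}
\newcommand\bC{\mathbf{C}}
\newcommand\CI{\mathcal{I}}
\newcommand\CH{\mathcal{H}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\reg}{Reg}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\dv}{div}

\title[Uniqueness of calibrated currents from interior regularity]{Uniqueness of calibrated currents \\ from interior regularity}
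\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimler and Lee proved that a compactly supported smoothly calibrated integral current with connected $C^{3,\alpha}$ boundary is the only area-minimizer with that boundary. Their proof rests on the boundary regularity theory of De Lellis, De Philippis, Hirsch, and Massaccesi. We give a short proof that quotes no boundary regularity theorem for currents or varifolds. The calibration prescribes the first variation of every minimizer along the boundary, so a single collar cancels it for all minimizers at once. One boundary point then becomes an interior point of density one, near which the minimizers agree. Interior regularity for the sum of two minimizers finishes the argument. A $C^3$ boundary suffices.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

In the oriented Plateau problem, one looks for an integral current of least mass with a prescribed boundary. Solutions exist in every dimension and codimension by the work of Federer and Fleming \cite{FF60}, but a smooth connected boundary may have several. Morgan \cite{Mor78, Mor82} showed in various settings that this is exceptional, by combining Allard's boundary regularity theorem \cite{All75} with uniqueness in the Cauchy problem for minimal submanifolds. Caldini, Marchese, Merlo, and Steinbr\"uchel \cite{CMMS} later obtained generic uniqueness in all codimensions from the boundary regularity theory of De Lellis, De Philippis, Hirsch, and Massaccesi \cite{DDHM}.

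For an individual boundary, Dimler and Lee \cite{DL25} discovered that a smooth calibration forces uniqueness. The purpose of this paper is to give a simpler proof of their theorem. We work in the following setting.

\begin{assump}\label{A1}
Let $n \geq 3$ and $1 \leq k \leq n-1$. Throughout, $\Gm \subset \BR^n$ is a compact connected oriented embedded $C^3$ submanifold of dimension $k-1$ without boundary. We fix a calibration $\vph$, that is, a smooth closed $k$-form on $\BR^n$ of comass one.
\end{assump}

The theorem below is \cite[Theorem 1.2]{DL25}, with $C^{3,\alpha}$ relaxed to $C^3$. It is contained in Proposition \ref{main}.

\begin{thm}[Uniqueness of Calibrated Minimizers]\label{UOPP}
Let $\Gm$ and $\vph$ be as in Assumption \ref{A1}. Let $T$ and $T'$ be compactly supported integral $k$-currents in $\BR^n$ with $\pl T = \pl T' = [[\Gm]]$. If $T$ is calibrated by $\vph$ and $T'$ is area-minimizing, then $T' = T$.
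\end{thm}

Let us recall the original proof. From \cite{DDHM}, which develops Almgren's theory anew at the boundary, one knows that the regular boundary points of $T$ and $T'$ are dense and one-sided, and that each current has a connected interior regular set of multiplicity one. The current $T'$ is also calibrated, and this makes $T$ and $T'$ tangent at common regular boundary points. Uniqueness in the Cauchy problem gives local agreement, which analytic continuation makes global.

We keep the plan, due to Morgan and to Dimler and Lee, of passing from common Cauchy data to a common piece of surface. The theory of \cite{DDHM} is replaced by two observations.

The first is that \emph{the boundary can be removed}. The form $\vph$ and the submanifold $\Gm$ determine a vector field $\nu$ along $\Gm$, and every calibrated current with boundary $[[\Gm]]$, however singular, has first variation $X \mapsto \int_\Gm X \cdot \nu$. Near a suitable point of $\Gm$, we attach the collar
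\[
 E = \{x + t\nu(x) : x \in \Gm,\ t \geq 0 \text{ small}\}, \quad \text{with multiplicity } |\nu(x)|.
\]
The boundary term cancels, and Allard's \emph{interior} theorem shows that $\spt T \cup E$ and $\spt T' \cup E$ are locally graphs. Both graphs contain $E$, so they coincide by unique continuation. Thus the collar supplies the regularity and the matching of Cauchy data in one step.

The second is that \emph{one common piece is enough}. The sum $T + T'$ is calibrated, and hence area-minimizing. Each component $M$ of its regular set has an integer multiple of $[[\Gm]]$ as its boundary, so the area of $M$ is a positive integer multiple of the mass of $T$. A component that lies in both $T$ and $T'$ must then use up all the mass of each. This requires neither analytic continuation nor prior knowledge that a regular set is connected.

\begin{rmk}
Apart from textbook facts on currents and Schauder theory, we quote two results: the interior regularity theorems of Allard and of Almgren. The latter is a deep theorem, and we do not remove it. It is used once, to know that a singular set is $\CH^{k-1}$-null. Both theorems are already prerequisites of \cite{DDHM} and \cite{DL25}. We use no result of those two papers or of \cite{All75}, and we prove the unique continuation statement that we need.
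\end{rmk}

Several ingredients are classical. It is a consequence of Allard's work \cite{All75} that a minimizer is regular at a boundary point lying on an enclosing sphere (see \cite[Chapter 1]{DDHM}, which refers to Hardt for the proof). We work at such a point, and Lemma \ref{half} is a calibrated version of Allard's wedge argument \cite[Section 5]{All75}. Attaching an exterior surface in order to use interior arguments recalls the exterior cone of Ekholm, White, and Wienholtz \cite{EWW02}. Our computation of $\pl[[M]]$ is the standard one that opens the proof of \cite[Theorem 2.1]{DDHM} (cf.\ \cite[Section 5.23]{Alm00}). As far as we know, the weighted collar determined by $\vph$, and its combination with the mass count for $T + T'$, are new.

Section 2 lists the quoted results and derives the first variation formula. Section 3 treats unique continuation. The two observations above are carried out in Section 4.

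\section{\textbf{Preliminaries}}

Our general references are \cite{Fed69, Sim83, HL82}. We assume from now on that $k \geq 2$ and $\Gm \neq \emptyset$; see Remark \ref{final} for the other cases. We write $B_r$ for the open ball of radius $r$ about $0 \in \BR^n$, and $\omega_k$ for the volume of the unit $k$-ball.

\subsection{Minimal surface system}
For a map $u$ from an open set $\Om \subset \BR^k$ to $\BR^{n-k}$, let $g_{ij}(Du) := \delta_{ij} + \pl_i u \cdot \pl_j u$, with inverse $g^{ij}(Du)$. We need two facts from Schauder theory.
\begin{enumerate}
\item[(S1)] If $u \in C^{1,1/2}$ and its graph is stationary, then $u$ is smooth in $\Om$ \cite[Chapter 6]{Mor66} and solves the \emph{minimal surface system}
\begin{equation}\label{MSS}
 g^{ij}(Du)\, \pl_{ij} u = 0.
\end{equation}
\item[(S2)] Let $\gamma$ be a $C^{2,1/2}$ portion of $\pl\Om$. Suppose that a scalar function $f \in C^2(\Om) \cap C^0(\overline\Om)$ solves $a^{ij}\pl_{ij} f = 0$, where $a^{ij} \in C^{0,1/2}(\overline\Om)$ is uniformly elliptic. If $f|_\gamma$ is $C^{2,1/2}$, then $f \in C^{2,1/2}(\Om \cup \gamma)$ \cite[Lemma 6.18]{GT01}.
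\end{enumerate}

\subsection{Integral currents}
Let $\CI_k(\BR^n)$ denote the locally integral $k$-currents, and $\CI_{k,c}(\BR^n)$ those with compact support. A current $R \in \CI_k(\BR^n)$ has mass $\BM(R)$, mass measure $\|R\|$, and orientation $\xi_R$. The divergence along its approximate tangent planes is $\dv_R$. Integer rectifiable currents and their boundaries are locally flat chains. Besides the Federer--Fleming compactness theorem \cite[Theorem 27.3]{Sim83}, we use the following facts, in which $P$ is a locally flat $d$-chain and $O \subset \BR^n$ is open.
\begin{enumerate}
\item[(C1)] \emph{Constancy} \cite[4.1.31]{Fed69}. Suppose that $\pl P = 0$ in $O$ and that $O \cap \spt P$ lies in a connected oriented $d$-dimensional $C^1$ submanifold $N$, relatively closed in $O$. Then $P$ is a real multiple of $[[N]]$ in $O$.
\item[(C2)] \emph{Support} \cite[4.1.20]{Fed69}. If $\CH^d(O \cap \spt P) = 0$, then $P = 0$ in $O$.
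\item[(C3)] \emph{Boundary rectifiability} \cite[Theorem 30.3]{Sim83}. If $P$ is integer rectifiable and $\pl P$ has finite mass, then $\pl P$ is integer rectifiable.
\end{enumerate}

\subsection{Interior regularity}
A rectifiable $k$-varifold $V$ has weight measure $\|V\|$ and first variation $\delta V(X) := \int \dv_V X \, d\|V\|$. Its multiplicity need not be an integer.

\begin{thm}[{Allard \cite{All72}; see \cite[Theorem 24.2]{Sim83}}]\label{allard}
There is an $\varepsilon = \varepsilon(n,k) > 0$ with the following property. Let $V$ be a rectifiable $k$-varifold in $B_r$ with multiplicity at least one $\|V\|$-a.e., and let $0 \in \spt \|V\|$. Suppose that
\[
 \|V\|(B_r) \leq (1+\varepsilon)\,\omega_k r^k \quad \text{and} \quad |\delta V(X)| \leq \frac{\varepsilon}{r} \int |X| \, d\|V\|
\]
for all $X \in C^1_c(B_r; \BR^n)$. Then, near $0$, the set $\spt\|V\|$ is an embedded $k$-dimensional $C^{1,1/2}$ submanifold without boundary.
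\end{thm}

\begin{thm}[{Almgren \cite{Alm00}; see also \cite{DS}}]\label{almgren}
Let $S \in \CI_{k,c}(\BR^n)$ be area-minimizing. Then $\spt S \setminus \spt \pl S$ is the disjoint union of a smooth embedded $k$-dimensional submanifold $\reg(S)$ and a relatively closed set $\sing(S)$ with $\CH^{k-1}(\sing(S)) = 0$.
\end{thm}

\subsection{Smoothly calibrated integral currents}
A current $R \in \CI_k(\BR^n)$ is \emph{calibrated} by $\vph$ if $\iip{\vph}{\xi_R} = 1$ holds $\|R\|$-a.e. By the Poincar\'e lemma, $\vph = d\beta$ for a smooth form $\beta$. Set $A := \int_\Gm \beta$. If $R \in \CI_{k,c}(\BR^n)$ and $\pl R = m[[\Gm]]$, then
\begin{equation}\label{mass}
 \BM(R) \geq R(\vph) = mA, \quad \text{with equality if and only if $R$ is calibrated.}
\end{equation}
In particular, such an $R$ is area-minimizing if it is calibrated.

\begin{defn}[Conormal of the Calibration]
Let $\tau$ be the unit $(k-1)$-vector field orienting $\Gm$. For $x \in \Gm$, define $\nu(x) \in \BR^n$ by
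\[
 \nu(x) \cdot v = \iip{\vph_x}{v \w \tau(x)} \quad \text{for all } v \in \BR^n.
\]
\end{defn}

The field $\nu$ is $C^2$ and normal to $\Gm$, and $|\nu| \leq 1$ because $\vph$ has comass one. The next lemma is a well-known computation. It is an integrated form of the first cousin principle used in \cite{DL25}, and it requires no regularity of the current.

\begin{lem}[First Variation]\label{FV}
Let $R \in \CI_k(\BR^n)$ be calibrated by $\vph$. Let $X$ be a compactly supported Lipschitz vector field that is $C^1$ outside a closed $\|R\|$-null set. Then $\int \dv_R X \, d\|R\| = \pl R(\iota_X \vph)$. In particular, if $\pl R = [[\Gm]]$, then
\begin{equation}\label{fv}
 \int \dv_R X \, d\|R\| = \int_\Gm X \cdot \nu \, d\CH^{k-1}.
\end{equation}
\end{lem}

\begin{proof}
By mollification and dominated convergence, we may take $X$ smooth. Let $F_s(x) := x + sX(x)$. For $\|R\|$-a.e.\ $x$, the function
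\[
 s \mapsto |(DF_s(x))_\# \xi_R(x)| - \iip{(F_s^*\vph)_x}{\xi_R(x)}
\]
is nonnegative and vanishes at $s = 0$. Its derivative at $0$ is therefore zero. By Cartan's formula and $d\vph = 0$, this says that $\dv_R X = \iip{d(\iota_X\vph)}{\xi_R}$. Now integrate with respect to $\|R\|$.
\end{proof}

\section{\textbf{Unique continuation across a hypersurface}}

The following is a weak form of a classical theorem \cite{AKS62}. We include the usual proof by a Carleman estimate (cf.\ \cite[Section 17.2]{Hor85}), which is short in this case.

\begin{prop}[Unique Continuation]\label{UCP}
Let $D \subset \BR^k$ be a ball about $0$, and let $g$ be a Riemannian metric on $D$ with Lipschitz coefficients. Let $t \in C^2(D)$ satisfy $t(0) = 0$ and $dt(0) \neq 0$. Suppose that $w \in C^{1,1}(D; \BR^{n-k})$ vanishes on $\{t \geq 0\}$ and that $|g^{ij}\pl_{ij} w| \leq C|Dw|$ a.e. Then $w$ vanishes near $0$.
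\end{prop}

\begin{proof}
Gradients, Hessians, and integrals are taken with respect to $g$. The Christoffel symbols are bounded near $0$, so $|\Delta w| \leq C|\nabla w|$ there. Scale $t$ so that $|\nabla t(0)| = 1$, and set
\[
 \rho(z) := \lambda^{-1}\big(e^{\lambda(t(z) - |z|^2)} - 1\big).
\]
On the ball $D_\lambda := \{|z| < \lambda^{-2}\}$ we have, as $\lambda \to \infty$,
\[
 |\nabla\rho|^2 = 1 + O(\lambda^{-1}), \qquad \nabla^2\rho = \lambda \, d\rho \otimes d\rho + O(1), \qquad \Delta\rho = \lambda + O(1).
\]
Given a scalar function $f \in C^{1,1}_c(D_\lambda)$ and $s \geq 1$, put
\[
 v := e^{s\rho} f, \qquad P := \Delta v + s^2|\nabla\rho|^2 v, \qquad Q := -2s(\nabla\rho \cdot \nabla v + \lambda v),
\]
so that $P + Q = e^{s\rho}\Delta f + s(\Delta\rho - 2\lambda)v$. Integration by parts, which involves only Lipschitz vector fields, gives
\begin{align*}
 \int PQ &= s\int \Big(2\nabla^2\rho(\nabla v, \nabla v) + (2\lambda - \Delta\rho)|\nabla v|^2\Big) \\
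 &\quad + s^3 \int \Big(2\nabla^2\rho(\nabla\rho, \nabla\rho) - (2\lambda - \Delta\rho)|\nabla\rho|^2\Big) v^2 \\
 &\geq (\lambda - O(1)) \int \big(s|\nabla v|^2 + s^3v^2\big).
\end{align*}
Fix $\lambda$ so that the factor $\lambda - O(1)$ is at least one. We have $PQ \leq \frac12 (P+Q)^2 \leq e^{2s\rho}|\Delta f|^2 + Cs^2v^2$, and the last term is absorbed when $s$ is large. Since $e^{s\rho}\nabla f = \nabla v - sv\nabla\rho$, we obtain
\begin{equation}\label{carleman}
 s\int e^{2s\rho}\big(|\nabla f|^2 + f^2\big) \leq C\int e^{2s\rho}|\Delta f|^2
\end{equation}
for all large $s$, with $C$ independent of $s$ and $f$.

Choose $\chi \in C_c^\infty(D_\lambda)$ equal to one on a smaller ball $D'$ about $0$. As $t \leq 0$ on $\spt w$, there is a $c > 0$ with $\rho \leq -c$ on $\spt w \setminus D'$. Summing \eqref{carleman} over the components of $\chi w$ yields
\[
 s\int_{D'} e^{2s\rho}\big(|\nabla w|^2 + |w|^2\big) \leq C\int_{D'} e^{2s\rho}|\nabla w|^2 + Ce^{-2sc}.
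\]
Hence $\int_{D'} e^{2s(\rho + c)}|w|^2$ stays bounded as $s \to \infty$. It follows that $w = 0$ on $D' \cap \{\rho > -c\}$, which is a neighborhood of $0$.
\end{proof}

\section{\textbf{Uniqueness of calibrated currents}}

We call $R$ a \emph{calibrated filling} if $R \in \CI_{k,c}(\BR^n)$ is calibrated by $\vph$ and $\pl R = [[\Gm]]$. We first show that two calibrated fillings share a piece, and then that they are equal.

\subsection{A point of density one half}
Choose $a \in \BR^n$ and a point of $\Gm$ farthest from $a$. Translate so that this farthest point is the origin. Then $|x - a| \leq |a|$ on $\Gm$, that is,
\begin{equation}\label{ball}
 |x|^2 \leq 2\, a \cdot x \quad \text{for } x \in \Gm.
\end{equation}
In particular, $a$ is orthogonal to $L := T_0\Gm$. Let $y = y(x)$ be the orthogonal projection of $x \in \BR^n$ onto $L^\perp$. Since $\Gm$ is a compact embedded $C^2$ submanifold through $0$ and $\nu$ is normal to it, there is a constant $C_0 > 0$ with
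\begin{equation}\label{quad}
 |y(x)| + |x \cdot \nu(x)| \leq C_0|x|^2 \quad \text{for } x \in \Gm.
\end{equation}

\begin{lem}[Density Lemma]\label{half}
If $R$ is a calibrated filling, then
\[
 |\nu(0)| = 1 \quad \text{and} \quad \lim_{r \to 0} \frac{\|R\|(B_r)}{\omega_k r^k} = \frac12.
\]
\end{lem}

\begin{proof}
\emph{Step 1: $R$ lies in a wedge.} By \eqref{ball} and \eqref{quad}, $\Gm$ is contained in the closed convex cone
\[
 K := \{x \in \BR^n : |y(x)| \leq 2C_0 \, a \cdot x\}.
\]
So is $\spt R$, by the usual convex hull argument. Indeed, let $\{v \cdot x \leq 0\}$ be a half-space containing $K$. Take a smooth $\zeta$ with $\zeta = 0$ on $(-\infty, 0]$ and $\zeta' > 0$ on $(0, \infty)$. Formula \eqref{fv} with $X = \zeta(v \cdot x)v$ shows that $v$ is normal to $R$ a.e.\ in $\{v \cdot x > 0\}$. With $X = \zeta(v \cdot x)x$, it then gives $k\int \zeta(v \cdot x) \, d\|R\| = 0$.

\emph{Step 2: Blow-up.} Apply \eqref{fv} to $X = (\max\{|x|, s\}^{-k} - r^{-k})_+\, x$. By \eqref{quad}, the boundary term is bounded by $C_0\int_{\Gm \cap B_r} |x|^{2-k} \, d\CH^{k-1} = O(r)$. This gives the monotonicity formula
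\[
 \frac{\|R\|(B_r)}{r^k} - \frac{\|R\|(B_s)}{s^k} = \int_{B_r \setminus B_s} \frac{|x \w \xi_R|^2}{|x|^{k+2}} \, d\|R\| + O(r),
\]
first when the two spheres are $\|R\|$-null, and then for all $0 < s < r \leq 1$ by left continuity. Consequently, the limit in the statement exists and is finite, and
\begin{equation}\label{radial}
 \int_{B_r} \frac{|x \w \xi_R|^2}{|x|^{k+2}} \, d\|R\| \to 0 \quad \text{as } r \to 0.
\end{equation}
By compactness, there are $r_j \to 0$ such that the images $R_j$ of $R$ under $x \mapsto x/r_j$ converge to some $\bC \in \CI_k(\BR^n)$. It satisfies $\pl\bC = [[L]]$ and $\spt \bC \subset K$. Each $R_j$ is calibrated by the form $x \mapsto \vph_{r_jx}$, and these forms converge locally uniformly to the constant calibration $\vph_0$. Thus, for $0 \leq f \in C_c^\infty(\BR^n)$,
\[
 \lim_{j} \int f \, d\|R_j\| = \bC(f\vph_0) \leq \int f \, d\|\bC\| \leq \liminf_j \int f \, d\|R_j\|.
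\]
Hence $\bC$ is calibrated by $\vph_0$, and $\|R_j\| \to \|\bC\|$ as Radon measures. The measures $(x \w \xi_{R_j})\|R_j\|$ converge to $(x \w \xi_\bC)\|\bC\|$. They also converge to zero, by \eqref{radial}, scaling, and the Cauchy--Schwarz inequality. Therefore $x$ is tangent to $\bC$ at $\|\bC\|$-a.e.\ $x$.

\emph{Step 3: $\bC$ is a half-plane.} Off $L$, set $\hat y := y/|y|$ and
\[
 Y(x) := (a \cdot x)\,\hat y - |y|\,a.
\]
Since $a \cdot x = a \cdot y$, the field $Y$ extends by zero on $L$ to a Lipschitz field. Note that $Y \cdot x = 0$ and $\|\bC\|(L) = 0$. Let $\pi_x$ be the orthogonal projection onto $(L \oplus \BR y)^\perp$, so that $D\hat y = \pi_x/|y|$. If $e_1, \ldots, e_k$ is an orthonormal basis of the tangent plane of $\bC$ at $x \notin L$, then
\begin{equation}\label{divY}
 \dv_\bC Y = \frac{a \cdot x}{|y|}\sum_{i=1}^k |\pi_x e_i|^2,
\end{equation}
because the terms coming from the derivatives of $a \cdot x$ and $|y|$ cancel.

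Apply Lemma \ref{FV} to $\bC$, $\vph_0$, and $X = \chi(|x|)Y$, where $\chi \geq 0$ is a cutoff function. There is no boundary term, since $Y = 0$ on $L$. There is no term containing $\chi'$, since $x$ is tangent to $\bC$ and $Y \cdot x = 0$. Hence $\int \chi \dv_\bC Y \, d\|\bC\| = 0$. As $a \cdot x > 0$ on $K \setminus L$, \eqref{divY} shows that the tangent plane of $\bC$ is $L \oplus \BR y$ almost everywhere. Thus $\xi_\bC = \pm\, \hat y \w \tau(0)$, and
\[
 1 = \iip{\vph_0}{\xi_\bC} = \pm\, \nu(0) \cdot \hat y \qquad \|\bC\|\text{-a.e.}
\]
Since $\bC \neq 0$ and $|\nu(0)| \leq 1$, we conclude that $|\nu(0)| = 1$ and $\hat y = \pm\nu(0)$ a.e. Only one sign is compatible with $a \cdot \hat y > 0$, so $\bC$ is supported in a single half-plane bounded by $L$. Its multiplicity is constant by (C1), and equals one because $\pl\bC = [[L]]$. Finally, $r_j^{-k}\|R\|(B_{r_j}) = \|R_j\|(B_1) \to \omega_k/2$.
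\end{proof}

\subsection{The collar}
We now turn the origin into an interior point.

\begin{lem}[Collar Lemma]\label{collar}
If $T$ and $T'$ are calibrated fillings, then
\[
 \CH^k(\spt T \cap \spt T') > 0.
\]
\end{lem}

\begin{proof}
By Lemma \ref{half}, $\nu(0)$ is a unit vector orthogonal to $L$. Rotate so that $L \oplus \BR\nu(0) = \BR^k \times \{0\}$, and consider the $C^2$ map
\[
 \Psi : \Gm \times \BR \to \BR^n, \qquad \Psi(x,t) := x + t\nu(x).
\]
By the inverse function theorem, $\Psi$ maps a neighborhood of $(0,0)$ diffeomorphically onto the graph of a $C^2$ map $u_0$ over a ball $D \subset \BR^k$ about $0$. We shrink $D$ below without comment. Through this parametrization, $t$ becomes a $C^2$ function on $D$ with $dt \neq 0$. The hypersurface $\gamma := \{t = 0\}$ is the projection of a neighborhood of $0$ in $\Gm$, so $\gamma$ and $u_0|_\gamma$ are $C^3$.

Let $E$ be the graph of $u_0$ over $\{t \geq 0\}$, with multiplicity $\theta(\Psi(x,t)) := |\nu(x)|$. Near $0$, its boundary is $\Gm$, its inner unit conormal is $\nu/|\nu|$, and its mean curvature $H_E$ is bounded. For $C^1$ fields $X$ supported near $0$, the divergence theorem applied to $\theta X$ gives
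\begin{equation}\label{fvE}
 \int_E \theta \dv_E X \, d\CH^k = -\int_E X \cdot (\theta H_E + \nabla^E\theta) \, d\CH^k - \int_\Gm X \cdot \nu \, d\CH^{k-1}.
\end{equation}
Let $V$ be the rectifiable varifold with weight $\|V\| = \|T\| + \theta\,\CH^k \llcorner E$. When we add \eqref{fv} and \eqref{fvE}, the integrals over $\Gm$ cancel. Since $\theta$ is continuous and $\theta(0) = 1$, it follows that
\[
 |\delta V(X)| \leq C\int |X| \, d\|V\|
\]
for $X$ supported near $0$. By Lemma \ref{half}, the density of $V$ at $0$ is $\frac12 + \frac12 = 1$. Therefore $(1 + \varepsilon/2)V$ satisfies the hypotheses of Theorem \ref{allard} in $B_r$ for small $r$, including the lower bound on the multiplicity.

Thus $\spt T \cup E$ is a $k$-dimensional $C^{1,1/2}$ submanifold near $0$. It contains $E$, so its tangent plane at $0$ is $\BR^k \times \{0\}$. Hence it is locally the graph of a map $u \in C^{1,1/2}(\overline D; \BR^{n-k})$ with
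\[
 u = u_0 \quad \text{on } \{t \geq 0\}.
\]
Over $\Om := \{t < 0\}$, this graph misses $E$ and $\Gm$, and is a relatively open part of $\spt T$. By (C1), $T$ has locally constant nonzero multiplicity there, so the graph is stationary by \eqref{fv}. By (S1), $u$ solves \eqref{MSS} in $\Om$. By (S2), applied to each component with $a^{ij} = g^{ij}(Du)$, the restriction $u|_\Om$ is $C^2$ up to $\gamma$. Since $u$ is $C^1$ across $\gamma$ and $u_0$ is $C^2$, we conclude that $u \in C^{1,1}(D; \BR^{n-k})$.

The collar depends only on $\Gm$ and $\vph$. The same argument for $T'$ therefore gives a map $u' \in C^{1,1}(D; \BR^{n-k})$ that equals $u_0$ on $\{t \geq 0\}$, solves \eqref{MSS} in $\Om$, and has its graph over $\Om$ in $\spt T'$. The difference $w := u - u'$ vanishes on $\{t \geq 0\}$, and in $\Om$ it satisfies
\[
 |g^{ij}(Du)\,\pl_{ij} w| = \big|\big(g^{ij}(Du') - g^{ij}(Du)\big)\pl_{ij} u'\big| \leq C|Dw|.
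\]
The metric $g_{ij}(Du)$ is Lipschitz, so Proposition \ref{UCP} shows that $u = u'$ near $0$. The common graph over a nonempty open subset of $\Om$ lies in $\spt T \cap \spt T'$.
\end{proof}

\subsection{Proof of Theorem \ref{UOPP}}
It remains to count mass.

\begin{prop}\label{main}
Under Assumption \ref{A1}, let $T$ be a calibrated filling. If $T' \in \CI_{k,c}(\BR^n)$ satisfies $\pl T' = [[\Gm]]$ and $\BM(T') \leq \BM(T)$, then $T' = T$.
\end{prop}

\begin{proof}
By \eqref{mass}, $A \leq \BM(T') \leq \BM(T) = A$, so $T'$ is a calibrated filling. Note that $A > 0$, since $T \neq 0$. The sum $S := T + T'$ satisfies $\|S\| \leq \|T\| + \|T'\|$ and, by \eqref{mass}, $\BM(S) \geq 2A$. Hence $\|S\| = \|T\| + \|T'\|$, and $S$ is calibrated. In particular, $S$ is area-minimizing and $\spt S = \spt T \cup \spt T'$.

By Theorem \ref{almgren}, the closed set $\Gm \cup \sing(S)$ is $\CH^k$-null. By Lemma \ref{collar}, some connected component $M$ of $\reg(S)$ therefore meets both $\spt T$ and $\spt T'$. The restriction of $\vph$ to $M$ has unit length almost everywhere, hence everywhere, and we use it to orient $M$. Choose an open set $O$ with $O \cap \spt S = M$. By (C1), there are positive integers $q$ and $q'$ such that
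\[
 T = q[[M]] \quad \text{and} \quad T' = q'[[M]] \quad \text{in } O.
\]
In particular, $[[M]]$ is an integer rectifiable current in $\BR^n$ with finite mass and compact support.

The flat chain $\pl[[M]]$ is supported in $\overline M \setminus M \subset \Gm \cup \sing(S)$. Since $\CH^{k-1}(\sing(S)) = 0$, (C2) shows that it is supported in $\Gm$. It is a cycle and $\Gm$ is connected, so (C1) gives $\pl[[M]] = m[[\Gm]]$, where $m$ is an integer by (C3). Now \eqref{mass} yields $\CH^k(M) = mA$, so $m \geq 1$. Therefore
\[
 A = \BM(T) = qmA + \|T\|(\BR^n \setminus M)
\]
forces $q = m = 1$ and $\|T\|(\BR^n \setminus M) = 0$. That is, $T = [[M]]$. The same count gives $T' = [[M]]$.
\end{proof}

\begin{rmk}\label{final}
An area-minimizing $T'$ satisfies $\BM(T') \leq \BM(T)$, so Theorem \ref{UOPP} follows. The same inequality holds if $T'$ minimizes only in an open set containing both supports, so we also recover the local version \cite[Proposition 4.4]{DL25}. The cases set aside in Section 2 are trivial. If $\Gm = \emptyset$, then $T = T' = 0$ by \eqref{mass}. If $k = 1$ and $\Gm \neq \emptyset$, then $\Gm$ is a single point, which bounds no compactly supported current.
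\end{rmk}

\subsection{Role of the hypotheses}
The connectedness of $\Gm$ enters only in the identity $\pl[[M]] = m[[\Gm]]$. The $C^3$ hypothesis makes the collar $C^2$ and allows us to apply (S2). Compactness gives \eqref{mass}, the farthest point, and the wedge.

Dimler and Lee also discuss extensions of their main theorem to other ambient manifolds \cite[Section 5]{DL25}, and to calibrations that are merely continuous near some point of $\Gm$ \cite[Theorem 4.6]{DL25}. We make no claim about these extensions, since our argument works at a farthest point of $\Gm$ in $\BR^n$ and differentiates $\vph$ there.

\end{document}
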